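# Open Shop Scheduling Is Hard to Approximate Below 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Open Shop Scheduling, each job must visit a set of machines in any order, no visit may be interrupted, and the goal is to finish as early as possible. Williamson et al. showed in 1997 that no efficient algorithm has an approximation ratio below 5/4 unless P = NP. Raising this bound by any constant is part of Schuurman and Woeginger's 1999 list of ten open problems in machine scheduling.

We raise it to 4/3 by showing that it is NP-hard to distinguish instances of optimal makespan 6 from instances of optimal makespan 8. This holds even if all processing times are at most 4 and every job and machine has at most four operations. The reduction has loose analogues of the clock, duplicator and tension gadgets that Gąsieniec, Smith and Wild designed for Polyamorous Scheduling. Its main new ingredient is a gadget that copies a truth value correctly even when every job and machine has a spare time slot.

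## 1 Introduction

Consider a clinic in which every patient needs several examinations. Each examination takes place in a given room and lasts a given time. The order does not matter, but an examination cannot be interrupted, a room holds one patient at a time, and a patient can only be in one room at a time. How early can the clinic close? This is *Open Shop Scheduling*: patients are jobs, rooms are machines, and examinations are operations.

Figure 1 shows a small instance. Job $A$ needs two hours on each of three machines, and each machine also has a four-hour operation of another job.

| Hours | 1–2 | 3–4 | 5–6 | 7–8 |
|---|---|---|---|---|
| Machine 1 | $A$ | $B_1$ | $B_1$ | |
| Machine 2 | | $A$ | $B_2$ | $B_2$ |
| Machine 3 | $B_3$ | $B_3$ | | $A$ |

*Figure 1. An instance with four jobs and three machines, and an optimal schedule.*

No job or machine has more than six hours of work, yet seven hours do not suffice. In a seven-hour day, an operation of $A$ that precedes its four-hour neighbour lies in the first three hours, and one that follows it lies in the last three. Each of these windows has room for only one operation of $A$.

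In this example the obstruction is easy to see. We show that in general it is NP-hard to tell a six-hour instance from an eight-hour instance.

### 1.1 Formal Problem Statement

We represent jobs and machines as vertices and operations as edges. The operations running at any moment then form a matching.

**Definition 1.1 (Open Shop Scheduling).** An instance is a simple bipartite graph $G=(J\cup M,E)$ with *jobs* $J$, *machines* $M$, and a positive integer *length* $p(e)$ for each edge $e$. A *schedule* gives each edge a real start time $s(e)\ge 0$ such that the intervals $[s(e),s(e)+p(e))$ of any two edges with a common endpoint are disjoint. The goal is to minimise the *makespan* $\max_e (s(e)+p(e))$. We write $\mathrm{OPT}(G)$ for the minimum.

In three-field notation this is $O\,\|\,C_{\max}$, with the number of machines part of the input. Operations of length zero are omitted; Section 4 shows that our inapproximability bound does not depend on this convention. The *load* of a vertex is the total length of its edges, and every load is a lower bound on $\mathrm{OPT}(G)$.

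**Definition 1.2 (Gap versions).** For integers $a<b$, the *$(a,b)$-version* of Open Shop Scheduling asks us to distinguish instances with $\mathrm{OPT}(G)\le a$ from instances with $\mathrm{OPT}(G)\ge b$.

If the $(a,b)$-version is NP-hard, then no polynomial-time algorithm has a ratio below $b/a$ unless P = NP.

### 1.2 Related Work

Gonzalez and Sahni [5] introduced the problem. They solved the two-machine case and the preemptive variant in polynomial time, and proved NP-hardness for three machines. Greedy scheduling gives a 2-approximation, an observation of Racsmány reported in [1]. For a fixed number of machines there is a polynomial-time approximation scheme [10]. The problem is also tractable when the largest machine load is large compared with the number of machines times the longest operation; Cherniavskii et al. [2] recently determined this threshold up to a constant factor.

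The closest earlier result is due to Williamson, Hall, Hoogeveen, Hurkens, Lenstra, Sevast'janov and Shmoys [11]. They proved that makespan at most 3 can be decided in polynomial time, while deciding makespan at most 4 is NP-complete. Hence the $(4,5)$-version is NP-hard and ratios below 5/4 are ruled out. Schuurman and Woeginger [9] asked for a $(5/4+\delta)$-inapproximability result for some $\delta>0$. Woeginger's survey [12] repeats the question and proposes to attack it through gap versions. To our knowledge, the bound of 5/4 has not been improved since 1997.

Stronger bounds are known for neighbouring problems, but they use features that open shops lack. The super-constant bounds of Mastrolilli and Svensson [8] for job shops rely on a prescribed order of operations. On general graphs, unit lengths already give a bound of 4/3 through edge colouring [6], whereas bipartite instances with unit lengths are easy by König's theorem. Three-period timetabling is NP-complete on bipartite graphs [3], but its input specifies when each vertex is available.

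Our use of tightly loaded vertices follows the reduction of Gąsieniec, Smith and Wild [4] for Polyamorous Scheduling, a problem about periodic sequences of matchings. They saturate vertices so that edges are confined to particular time slots, and read truth values from those slots. A *True Clock* provides a common reference, *duplicators* spread it, and a *tension gadget* turns signals that are only correct in one direction into a hard constraint. Their paper does not consider shop scheduling.

### 1.3 Our Results

We show that the $(6,8)$-version is NP-hard, even for very restricted instances.

**Theorem 1.3 (Six versus eight).** *It is NP-hard to distinguish Open Shop instances with $\mathrm{OPT}=6$ from instances with $\mathrm{OPT}=8$. This holds even if all lengths lie in $\{1,2,3,4\}$ and every vertex has degree at most 4 and load at most 6.*

This answers the inapproximability question of Schuurman and Woeginger.

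**Theorem 1.4 (Hardness of approximation).** *Unless P = NP, Open Shop Scheduling has no polynomial-time $\rho$-approximation algorithm for any $\rho<4/3$. The same holds if every job has an operation of positive length on every machine.*

Since makespan 3 is tractable, a gap of one time unit cannot give more than 5/4. We therefore need gadgets that are designed for six slots but still work when given seven. The usual saturation arguments fail here, because a unit operation can escape into the spare slot. The main difficulty is to copy a truth value under these conditions.

Our solution has parallels with [4]. A rigid path, the *spine*, serves as a local clock. A second path, the *probe*, is tied to it by unit operations. These ties are too weak to make any single vertex of the probe agree with the clock, but they do ensure that the probe agrees everywhere or nowhere. We then apply tension. If the probe agrees nowhere, four unit operations must escape into the first or last slot, and the three vertices that could make room for them can accommodate only one each.

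We also use two ideas from Williamson et al. [11]: a truth value is stored in the order of two half-length operations, and a not-all-equal clause is tested by a vertex with three equal operations. The copying gadget and its analysis are new.

## 2 Preliminaries

We divide time into unit *slots* $1,2,\dots$ and write $[i..j]$ for $\{i,\dots,j\}$. A *$T$-schedule* gives each edge $e$ a block of $p(e)$ consecutive slots in $[1..T]$, such that edges with a common endpoint receive disjoint blocks. Its *mirror image*, obtained by the map $t\mapsto T+1-t$, is again a $T$-schedule.

**Lemma 2.1 (Integral schedules).** *Let $T$ be an integer. An instance has a schedule of makespan less than $T+1$ if and only if it has a $T$-schedule.*

*Proof.* A $T$-schedule has makespan at most $T$. Conversely, let $s$ have makespan less than $T+1$, and round all start times down. Lengths are integers, so $s(e)+p(e)\le s(f)$ implies $\lfloor s(e)\rfloor+p(e)\le\lfloor s(f)\rfloor$, and no conflict is created. Each edge now ends at time $\lfloor s(e)+p(e)\rfloor\le T$. ∎

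We reduce from *Monotone Not-All-Equal 3SAT*. The input is a formula $\varphi$, given as a nonempty list of clauses, each consisting of three distinct Boolean variables. We call $\varphi$ *satisfiable* if some assignment gives every clause both a true and a false variable. This is 2-colourability of 3-uniform hypergraphs, which is NP-complete [7]. We assume that every variable occurs in some clause.

## 3 Inapproximability

### 3.1 Overview of Proof

Theorem 1.3 follows from the next lemma, whose proof occupies the rest of this section.

**Lemma 3.1 (Not-All-Equal 3SAT to Open Shop).** *From a formula $\varphi$ we can construct in polynomial time an instance $G_\varphi$ with lengths in $\{1,2,3,4\}$, maximum degree 4 and maximum load 6, such that:*

- *(a) $G_\varphi$ has an 8-schedule;*
- *(b) if $\varphi$ is satisfiable, then $G_\varphi$ has a 6-schedule;*
- *(c) if $G_\varphi$ has a 7-schedule, then $\varphi$ is satisfiable.*

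*Proof of Theorem 1.3.* If $\varphi$ is satisfiable, then $\mathrm{OPT}(G_\varphi)=6$ by (b) and the load bound. Otherwise, (c) and Lemma 2.1 exclude every makespan below 8, so $\mathrm{OPT}(G_\varphi)=8$ by (a). ∎

### 3.2 Reduction Overview

To *pair* two vertices $u,v$ on the same side of the bipartition, we add a new vertex on the other side and join it to both by edges of length 3. The new vertex is a *pivot* and receives no further edges. We call $u$ and $v$ *partners* and write $u\sim v$.

Paired vertices are called *hubs*. Each hub is paired exactly once, and the edge to its pivot is its *long edge*. All other edges at hubs have length 1 or 2 and are called *short*.

The reduction uses three gadgets:

- *splitters* (Section 3.4), which copy a truth value;
- *variables* (Section 3.5), which are rings of splitters;
- *clauses* (Section 3.6), which compare three truth values.

A splitter has four *terminals* $y_1,y_8,z_1,z_2$. These are machines whose partners are chosen when the gadgets are assembled.

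**Definition 3.2 (The instance $G_\varphi$).** We build $G_\varphi$ in three layers.

1. **Variable layer.** For a variable $x$ occurring in $k$ clauses, take splitters $S_1,\dots,S_k$, one per occurrence. Pair $z_2$ of $S_i$ with $z_1$ of $S_{i+1}$, with indices modulo $k$.
2. **Output layer.** In each splitter, pair $y_1$ with a new machine $o$, the *output* of that occurrence. Pair $y_8$ with a new machine $o'$, which gets no other edge.
3. **Clause layer.** For each clause $C$, add a machine $v_C$. Join each of the three outputs belonging to $C$ to $v_C$ by a path with three new inner vertices. Starting from the output, the edges $e_1,e_2,e_3,e_4$ of the path have lengths $2,4,2,2$.

### 3.3 Hubs & Pivots

Fix a 7-schedule. At a pivot, the earlier of the two long edges occupies $[1..3]$ or $[2..4]$, and the later one occupies $[4..6]$ or $[5..7]$. So every hub is in one of the following four situations.

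| State | Long edge | Slots left for short edges |
|---|---|---|
| *left* | $[1..3]$ | 4, 5, 6, 7 |
| *left* | $[2..4]$ | 1, 5, 6, 7 |
| *right* | $[4..6]$ | 1, 2, 3, 7 |
| *right* | $[5..7]$ | 1, 2, 3, 4 |

The state of a hub carries the truth value. We expect the short edges of a left hub to come after its long edge, and those of a right hub to come before it. The spare slot permits exceptions. A hub *absorbs* one of its short edges if the hub is left and the edge uses slot 1, or if the hub is right and the edge uses slot 7.

**Lemma 3.3 (Pivot schedules).** *In any 7-schedule, two partners have opposite states, and together they absorb at most one edge.*

*Proof.* The first claim was observed above. A hub can absorb only in one particular slot, so it absorbs at most one edge. By the table, the long edge of an absorbing hub covers slot 4. The long edges of two partners meet at their pivot, so they cannot both cover slot 4. ∎

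A short edge between two hubs is *crossing* if its endpoints have different states.

**Lemma 3.4 (Crossing edges).** *The following hold in any 7-schedule.*

- *(a) Every crossing edge has length 1.*
- *(b) Every hub has at most two crossing edges.*
- *(c) If a hub has two crossing edges, then one of them is absorbed by its other endpoint.*

*Proof.* The long edge of a left hub covers slots 2 and 3, and that of a right hub covers slots 5 and 6. A crossing edge therefore lies within $\{1,4,7\}$. No two of these slots are consecutive, which proves (a).

Among these three slots, a left hub has slot 7 and exactly one other available. So it has at most two crossing edges, and if it has two, one of them uses slot 7. The other endpoint of that edge is right, and hence absorbs it. The case of a right hub is symmetric, with slot 1 in place of slot 7. This proves (b) and (c). ∎

### 3.4 Splitters

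Every hub in our construction has a *nominal state*, left or right, which is fixed in advance.

**Definition 3.5 (Splitter).** A splitter has 28 hubs, with the following sides and nominal states.

| | nominally left | nominally right |
|---|---|---|
| jobs | $a_1,\dots,a_5,\ y_3,\ y_7$ | $d_0,\dots,d_4,\ y_2,\ y_6$ |
| machines | $b_1,\dots,b_4,\ y_4,\ y_8,\ z_2$ | $c_1,\dots,c_4,\ y_1,\ y_5,\ z_1$ |

Write $u=v$ for an edge of length 2 and $u-v$ for an edge of length 1. The *spine* is the chain

$$d_0\sim a_1=b_1\sim c_1=d_1\sim a_2=b_2\sim c_2=d_2\sim a_3=b_3\sim c_3=d_3\sim a_4=b_4\sim c_4=d_4\sim a_5,$$

and the *probe* is the chain

$$y_1-y_2\sim y_3-y_4\sim y_5-y_6\sim y_7-y_8 .$$

Table 1 lists all edges of length 1. Each row gives a hub and its three neighbours along such edges. The four unit edges of the probe appear in the rows of both endpoints.

| Hub | slot 1 | slot 2 | slot 3 |
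|---|---|---|---|
| $y_1$ | $d_0$ | $y_2$ | $d_1$ |
| $y_2$ | $c_2$ | $y_1$ | $c_1$ |
| $y_5$ | $d_4$ | $y_6$ | $d_0$ |
| $y_6$ | $c_4$ | $y_5$ | $c_3$ |
| $z_1$ | $d_2$ | $d_0$ | $d_3$ |

| Hub | slot 4 | slot 5 | slot 6 |
|---|---|---|---|
| $y_3$ | $b_1$ | $y_4$ | $b_2$ |
| $y_4$ | $a_1$ | $y_3$ | $a_5$ |
| $y_7$ | $b_3$ | $y_8$ | $b_4$ |
| $y_8$ | $a_5$ | $y_7$ | $a_2$ |
| $z_2$ | $a_3$ | $a_5$ | $a_4$ |

*Table 1. The unit edges of a splitter. The column headings give the slots used in Lemma 3.6.*

Two properties can be read off the definition:

- Partners lie on the same side and have opposite nominal states.
- Every short edge joins a job to a machine with the same nominal state.

In particular, a splitter is bipartite. It has no parallel edges, and every hub has load 6 and degree at most 4, counting its long edge.

**Lemma 3.6 (Nominal splitter schedule).** *A splitter has a 6-schedule in which the long edges of nominally left hubs occupy $[1..3]$ and those of nominally right hubs occupy $[4..6]$.*

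*Proof.* Place the long edges as stated. There is no conflict at a pivot, since partners have opposite nominal states. Place the unit edges according to Table 1. For $1\le i\le4$, place the edges of length 2 as follows.

| | $a_ib_i$ | $c_id_i$ |
|---|---|---|
| $i$ odd | $[5..6]$ | $[1..2]$ |
| $i$ even | $[4..5]$ | $[2..3]$ |

The hubs $y_j$ and $z_j$ have no conflicts, by their rows in Table 1. The two rows containing a probe edge give it the same slot.

For $1\le i\le 4$, each of $a_i,b_i,c_i,d_i$ has exactly one unit edge. At $a_i$ and $b_i$ it uses slot 4 for odd $i$ and slot 6 for even $i$. At $c_i$ and $d_i$ it uses slot 3 for odd $i$ and slot 1 for even $i$. In each case this is the one slot still free.

Finally, $d_0$ meets $y_1,z_1,y_5$ in slots $1,2,3$, and $a_5$ meets $y_8,z_2,y_4$ in slots $4,5,6$. ∎

We now turn to 7-schedules of an instance containing a splitter whose terminals have been paired. Call a hub *upright* if its state is its nominal state, and *flipped* otherwise. The two properties above and Lemma 3.3 give:

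> **(∗)** Partners with opposite nominal states are both upright or both flipped. A short edge of the splitter is crossing exactly when one endpoint is upright and the other is flipped.

#### 3.4.1 The Spine

**Lemma 3.7 (Spine schedules).** *In any 7-schedule, the spine hubs together with $z_1$ and $z_2$ are all upright or all flipped.*

*Proof.* Consecutive spine hubs are either partners or joined by an edge of length 2, and such an edge is never crossing by Lemma 3.4(a). So (∗) gives the claim for the spine.

All three unit edges of $z_1$ lead to the spine. If $z_1$ were upright and the spine flipped, or vice versa, all three would be crossing, contrary to Lemma 3.4(b). The same argument applies to $z_2$. ∎

#### 3.4.2 The Probe

Each probe hub has only two edges to the spine, and Lemma 3.4 allows both of them to be crossing. These edges nevertheless hold the probe together.

**Lemma 3.8 (Probe schedules).** *In any 7-schedule in which the spine is upright, the probe hubs are all upright or all flipped.*

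*Proof.* Suppose not. Then there are two consecutive probe hubs $y,y'$ with $y$ upright and $y'$ flipped. By (∗) they are not partners, so they are joined by a unit edge, and this edge is crossing. The other two unit edges of $y'$ lead to the upright spine, so they are crossing too. This contradicts Lemma 3.4(b). ∎

#### 3.4.3 Tension

It remains to exclude a probe that is flipped as a whole. The end hubs $d_0$ and $a_5$ each have two edges to the probe, whereas the inner spine hubs have at most one. This lets us attach four probe hubs to only three pairs of partners.

**Lemma 3.9 (Splitter gadget schedules).** *In any 7-schedule, the hubs of a splitter are all upright or all flipped.*

*Proof.* Taking the mirror image exchanges left and right. By Lemma 3.7 we may therefore assume that the spine, $z_1$ and $z_2$ are upright. By Lemma 3.8 it suffices to derive a contradiction when all probe hubs are flipped.

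In that case every edge between the probe and the spine is crossing. Consider the following four probe hubs.

| Probe hub | $y_1$ | $y_4$ | $y_5$ | $y_8$ |
|---|---|---|---|---|
| Neighbours on the spine | $d_0,\ d_1$ | $a_1,\ a_5$ | $d_0,\ d_4$ | $a_2,\ a_5$ |

Each has two crossing edges to the spine, and by Lemma 3.4(b) it has no others. By Lemma 3.4(c), one of these two edges is absorbed by its spine endpoint. This gives four absorbed edges, which are distinct because their probe endpoints are distinct.

All spine hubs in the table belong to the three pairs
$$d_0\sim a_1,\qquad d_1\sim a_2,\qquad d_4\sim a_5 .$$
By Lemma 3.3, these six hubs absorb at most three edges in total, a contradiction. ∎

### 3.5 Variables

The *variable gadget* of $x$ consists of its splitters, together with the hubs and pivots added to them in layers 1 and 2 of Definition 3.2. We declare each output $o$ nominally left and each $o'$ nominally right. The terminals $y_1,z_1$ are nominally right and $y_8,z_2$ are nominally left. So all partners in the gadget have opposite nominal states.

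**Lemma 3.10 (Variable gadget schedules).**

- *(a) A variable gadget has a 6-schedule in which the long edges of all outputs occupy $[1..3]$, and another in which they all occupy $[4..6]$.*
- *(b) In any 7-schedule, all outputs of a variable gadget have the same state.*

*Proof.* (a) Use Lemma 3.6 in every splitter, and place the long edges of the hubs $o$ and $o'$ in $[1..3]$ and $[4..6]$, respectively. Every pivot then has one edge in each half. This is the first schedule, and its mirror image is the second.

(b) By Lemma 3.9, each splitter is entirely upright or entirely flipped. Consecutive splitters contain a pair of partners, and each output is the partner of a splitter hub. By (∗), the outputs are all upright or all flipped. They have the same nominal state, so they have the same state. ∎

### 3.6 Clauses

The *clause gadget* of $C$ consists of $v_C$ and its three paths. The edge of length 4 on each path pushes the following edge to one end of the schedule.

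**Lemma 3.11 (Clause gadget schedules).** *In any 7-schedule, the three outputs belonging to a clause do not all have the same state.*

*Proof.* Suppose they do. By mirroring, we may assume that all three are left. We follow the path $e_1,e_2,e_3,e_4$ from one output.

1. The long edge of the output covers slots 2 and 3. Since $e_1$ has length 2, it lies in $[4..7]$.
2. At most two slots follow $e_1$, so $e_2$, of length 4, precedes it. Thus $e_2$ lies in $[1..5]$ and covers $[2..4]$.
3. Hence $e_3$, of length 2, lies in $[5..7]$ and covers slot 6.
4. Hence $e_4$, of length 2, lies in $[1..5]$.

This applies to all three paths. So three edges of length 2 at $v_C$ lie within five slots, which is impossible. ∎

### 3.7 Correctness Proof of Reduction

*Proof of Lemma 3.1.* Outputs and clause vertices are machines, and the paths between them have four edges. So $G_\varphi$ is bipartite, and it is simple by construction. Inner path vertices have load 6, 6 and 4. Pivots and clause vertices have load 6, and the hubs $o$ and $o'$ have load 5 and 3. The length, degree and load bounds follow. Each occurrence of a variable contributes a constant number of vertices and edges, so the construction takes polynomial time.

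For (a) and (b), take any truth assignment. Use the first schedule of Lemma 3.10(a) for true variables and the second for false variables. Extend it along each clause path as follows.

| Variable | Long edge of output | $e_1$ | $e_2$ | $e_3$ | Available for $e_4$ |
|---|---|---|---|---|---|
| true | $[1..3]$ | $[5..6]$ | $[1..4]$ | $[5..6]$ | $[1..2]$ or $[3..4]$ |
| false | $[4..6]$ | $[1..2]$ | $[3..6]$ | $[1..2]$ | $[3..4]$ or $[5..6]$ |

Consecutive edges of a path receive disjoint blocks. It remains to place the three edges $e_4$ at each clause vertex.

(a) Set all variables to true, and give the three edges the blocks $[1..2]$, $[3..4]$ and $[7..8]$. This is an 8-schedule.

(b) Use a satisfying assignment. In each clause, give $[1..2]$ to the edge of a true variable, $[5..6]$ to the edge of a false variable, and $[3..4]$ to the remaining edge. This is a 6-schedule.

(c) Given a 7-schedule, set $x$ to true if its outputs are left, and to false if they are right. This is well defined by Lemma 3.10(b). By Lemma 3.11, every clause contains a true and a false variable. ∎

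## 4 Positive Processing Times

We now deduce Theorem 1.4, including the case in which no operation is missing.

*Proof of Theorem 1.4.* Fix $1\le\rho<4/3$. Let $G_\varphi$ have $n$ jobs and $m$ machines, and let $K$ be the smallest integer with $K>\rho nm/(8-6\rho)$. Construct $G'$ by multiplying all lengths by $K$ and adding an edge of length 1 between every non-adjacent job and machine. Then $G'$ is complete bipartite and has polynomial size.

If $\varphi$ is satisfiable, scale a 6-schedule by $K$ and run the new edges one after another at the end. This gives $\mathrm{OPT}(G')\le 6K+nm$.

If $\varphi$ is not satisfiable, take any schedule of $G'$, delete the new edges and divide all times by $K$. The result is a schedule of $G_\varphi$, so $\mathrm{OPT}(G')\ge 8K$.

By the choice of $K$, we have $\rho(6K+nm)<8K$. A $\rho$-approximation algorithm run on $G'$ therefore returns a makespan below $8K$ exactly when $\varphi$ is satisfiable. If it runs in polynomial time, then P = NP. ∎

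## 5 Open Problems & Future Directions

We have not determined the approximability threshold of Open Shop Scheduling, only shown that it is at least 4/3. Our analysis of $G_\varphi$ is tight by Lemma 3.1(a), so a larger bound needs a different construction.

**Open Problem 5.1 (Five versus seven).** Is the $(5,7)$-version of Open Shop Scheduling NP-hard?

A positive answer would raise the bound to 7/5. Our splitter does not carry over directly, since it needs a hub with one edge of each of the lengths 3, 2 and 1, and such a hub has load 6.

It would also be interesting to apply the same counting argument elsewhere. Gadgets that rely on saturated vertices typically give a gap of a single time slot. Lemma 3.9 shows that a gadget can survive an extra slot, provided that every incorrect schedule needs this slot more often than the gadget can supply it.
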